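\documentclass[11pt,tightenlines,amsmath,amssymb]{revtex4}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Horizons and singularities at the poles of the Tomimatsu-Sato\\
and Zipoy-Voorhees-Weyl spacetimes with arbitrary $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rotating Tomimatsu-Sato spacetime extends analytically across its two poles for every integer $\delta\ge3$. The poles open up into degenerate Killing horizons with flat, non-compact sections. There are two such horizons for odd $\delta$ and four for even $\delta$, in contrast to the two spheres found by Kodama and Hikida for $\delta=2$. For $\delta\ge5$ the poles also contain genuine singularities: an open set of time-like geodesics ends there with unbounded tidal forces, although the curvature invariants tend to zero along them. We further show that the static Zipoy-Voorhees-Weyl spacetime with real $\delta\ne0$ has a $C^k$ extension, $k\ge2$, if and only if $\delta$ is a positive integer or $\delta>k+2$.
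\end{abstract}
\maketitle

\section{Introduction}

The Tomimatsu-Sato (TS) solutions \cite{TS,YHC} are asymptotically flat vacuum metrics labelled by a positive integer $\delta$ and a rotation parameter $q$. The case $\delta=1$ is the Kerr solution. For $q=0$ they become the Zipoy-Voorhees-Weyl (ZVW) solutions \cite{ZV}, which exist for all real $\delta$. The Weyl coordinates break down on the segment I: $\rho=0$, $|z|<\sigma$, and at its end points P$_\pm$, which we call the poles.

For $\delta=2$, Gibbons and Russell-Clark \cite{GRC} found that the curvature has direction-dependent limits at the poles, and Ernst and Economou \cite{EE} studied the metric around them. Papadopoulos, Stewart and Witten \cite{PSW} continued the axis of the ZVW spacetime through the poles. Four-dimensional extensions were constructed by Kodama and Hikida \cite{KH}. They proved that the poles are degenerate Killing horizons for the TS solution with $\delta=2$, and for the ZVW solutions with $\delta=2,3$ and $\delta\ge4$. Later work \cite{GLST,Manko,SG} has treated the near-horizon geometry, the mass distribution and charged versions of the $\delta=2$ solution. For $\delta=3$ the curvature invariants were calculated by Hoenselaers \cite{Hoe}. To our knowledge, however, no extension across the poles has been given for any rotating solution with $\delta\ge3$. The obstacle is that the metric involves polynomials of degree $2\delta^2$. We also know of no proof that the gaps $2<\delta<3$ and $3<\delta<4$ in the static result are real.

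In the present paper we settle both problems, without using the explicit polynomials. Our results are the following, where $0<q<1$ in the first three.
\begin{enumerate}
\item[(i)] For every $\delta\ge3$, the TS spacetime has an analytic vacuum extension across each pole, through a degenerate Killing horizon whose sections are complete Euclidean planes. For even $\delta$, each pole contains a second degenerate horizon, a flat cone centred on I, across which the metric also extends analytically.
\item[(ii)] A geodesic that ends at a pole with bounded curvature in a parallelly propagated (p.p.) frame approaches it inside one of the cusps that these extensions expand into horizons. In this sense the poles contain no other horizons.
\item[(iii)] For every $\delta\ge5$, an open set of time-like geodesics reaches each pole in finite proper time with unbounded tidal forces. All polynomial curvature invariants tend to zero along them.
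\item[(iv)] For $\delta\ne0$ and $2\le k\le\infty$, the ZVW spacetime has a $C^k$ extension if and only if $\delta$ is a positive integer or $\delta>k+2$.
\end{enumerate}
In (iv), existence is classical for $\delta=1$ and is taken from \cite{KH} for $\delta=2$. The main new point there is necessity.

Section II treats the ZVW spacetime, and constructs the extension in a form that allows rotation. Section III expresses the TS potential at the poles through Toeplitz determinants and derives (i)--(iii). Section IV discusses the results. The representation of the TS solutions that we use is verified in the Appendix.

\section{Zipoy-Voorhees-Weyl spacetime}

We use units with $\sigma=1$ and write a stationary axisymmetric metric as
\begin{equation}
ds^2=-f(dt-\omega d\phi)^2+f^{-1}\rho^2d\phi^2+N(d\rho^2+dz^2),\qquad N=e^{2\gamma}/f .
\label{metric}
\end{equation}
Let $w=z+i\rho$ and $\partial=\frac12(\partial_z-i\partial_\rho)$, and let $\Delta$ be the axisymmetric Laplacian of flat three-space. In terms of the Ernst potential $\cE=f+i\chi$, the vacuum equations are \cite{ES}
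\begin{equation}
f\Delta\cE=4\,\partial\cE\,\bar\partial\cE,\qquad
\partial\omega=\frac{i\rho\,\partial\chi}{f^2},\qquad
\partial\gamma=\frac{i\rho\,\partial\cE\,\partial\bar\cE}{2f^2},
\label{field}
\end{equation}
for a suitable orientation of $\phi$. We put $T=\partial_t$ and $\eta=\partial_\phi$. With $\rho^2=(x^2-1)(1-y^2)$ and $z=xy$, the ZVW spacetime $\mathcal M$ is the region $x>1$, $|y|\le1$ of the solution
\begin{equation}
\cE=f=\left(\frac{x-1}{x+1}\right)^{\delta},\qquad \omega=0,\qquad
e^{2\gamma}=\left(\frac{x^2-1}{x^2-y^2}\right)^{\delta^2}.
\end{equation}

Consider a narrow cone with vertex at a pole, around one of the two adjacent parts of the axis. In it we use
\[
\zeta=\bigl||z|-1\bigr|,\qquad \kappa=\rho^2/\zeta^2 .
\]
We denote by $\cA$ the ring of functions of $(\zeta,\kappa)$ that are analytic near $(0,0)$. The operators $\zeta\partial_\zeta$ (at fixed $\rho$) and $\zeta^2\rho^{-1}\partial_\rho$ preserve $\cA$. Around the outer axis $|z|>1$ we have $2x=\zeta\sqrt{1+\kappa}+\sqrt{(2+\zeta)^2+\kappa\zeta^2}$. Hence for the ZVW solution $\zeta^{-\delta}f$ is a positive element of $\cA$, and $\gamma\in\kappa\cA$.

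We will often use the following standard fact. Along a geodesic, a Killing vector $X$ and its derivative $\nabla X$ obey a homogeneous linear differential equation whose coefficients are components of the curvature. If these are bounded in a p.p. frame on a finite affine interval, then $X$ and $\nabla X$ have finite limits at its end, and the limits are not both zero. In particular $X$ is a Jacobi field, so bounded tidal forces suffice to keep $X$ and $\dot X$ bounded.

\subsection{Singularity structure}

By a $C^k$ extension we mean a connected Lorentzian manifold with a $C^k$ metric that contains $\mathcal M$ as a proper open subset. No field equation or symmetry is imposed on it. Suppose that one exists with $k\ge2$, and that $\delta$ is neither zero nor a positive integer. We show that $\delta>k+2$.

By a standard argument, some time-like geodesic leaves $\mathcal M$. Take a boundary point $b$ and a nearby point $b'$ time-like related to it. If $b'\in\mathcal M$, join $b'$ to $b$. Otherwise join a point of $\mathcal M$ close to $b$ to $b'$. This gives a geodesic $\Gamma(\tau)$, $0\le\tau\le\tau_1$, which starts in $\mathcal M$ and first leaves it at proper time $\tau_0<\tau_1$. Let $E>0$ and $L$ be its energy and angular momentum. If $x$ stayed above some $x_0>1$, then $\dot t$ and the spatial speed would be bounded, and $\Gamma(\tau_0)$ would lie in $\mathcal M$. Hence $\liminf_{\tau\to\tau_0}x=1$.

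First let $\delta<2$. The electric part $E_{ij}$ of the Weyl tensor has the orthonormal component (twice the $\Psi_2$ of \cite{KH})
\begin{equation}
E_{\phi\phi}=\frac{\delta(x-\delta)(x^2-y^2)^{\delta^2-1}}{(x-1)^{\delta^2-\delta+1}(x+1)^{\delta^2+\delta+1}} .
\end{equation}
As $x\to1$, its modulus grows, uniformly in $y$, at least like $(x-1)^{\delta-2}$ for $|\delta|\ge1$ and like $(x-1)^{-\delta^2+\delta-1}$ for $|\delta|<1$. The Kretschmann scalar $8E_{ij}E^{ij}$ is then unbounded on $\Gamma$, which is impossible.

Next let $\delta>2$. We consider $\Gamma$ together with all geodesics with nearby initial data. While they remain in $\mathcal M$, the Jacobi equation gives uniform bounds on
\begin{equation}
R^2:=g(\eta,\eta)=\frac{(x+1)^{\delta+1}(1-y^2)}{(x-1)^{\delta-1}},\qquad
g(\dot\eta,\dot\eta)=\dot R^2+\frac{L^2|\nabla R|^2}{R^2}.
\label{bounds}
\end{equation}
On $\Gamma$ the function $f=-g(T,T)$ has a limit, which must be zero. By the first bound, wherever $f$ is small these geodesics lie in a cusp $\rho=O(\zeta^{\delta/2})$ around the outer axis. There $\kappa\to0$ and $|\nabla R|\to1$ as $\zeta\to0$, so $\dot R$ and $L/R$ are bounded. The normalisation of the velocity and the relation $\rho=R\sqrt f$ give
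\begin{equation}
e^{2\gamma}(\dot\rho^2+\dot\zeta^2)=E^2-f\Bigl(1+\frac{L^2}{R^2}\Bigr),\qquad
\dot\rho=\frac{\delta\rho}{2\zeta}\,\dot\zeta\,[1+o(1)]+O(\zeta^{\delta/2}).
\end{equation}
Thus $\dot\zeta^2\to E^2$ uniformly, and a geodesic that has reached small $\zeta$ cannot turn back. All geodesics close enough to $\Gamma$ therefore reach $\zeta=0$ before $\tau_1$, and we may assume $L\ne0$. Then $R$ is also bounded away from zero, and
\begin{equation}
\zeta\sim E(\tau_0-\tau),\qquad \rho\asymp\zeta^{\delta/2},\qquad
\epsilon:=\frac{d\rho}{d\zeta}\sim\frac{\delta\rho}{2\zeta}.
\label{approach}
\end{equation}

We now compute the tidal force in the direction of $\eta$. Let $m\propto(\epsilon,1)$ and $n\propto(1,-\epsilon)$ be Euclidean unit vectors in the $(\rho,\zeta)$ plane, and put $f=e^{2U}$. In a static vacuum $E_{ij}=e^{-U}D_iD_je^U$, with $D$ the spatial connection, and the sectional curvature of the plane spanned by $m$ and $\eta$ is $-E_{nn}$. Since $E_{ij}=O(\zeta^{\delta-2})$, the four-velocity $u$ satisfies
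\begin{align}
R^{-2}\,{\rm Riem}(u,\eta,u,\eta)&=\frac{E^2}{f}(E_{\phi\phi}-E_{nn})+O(\zeta^{\delta-2})
=-E^2e^{-2\gamma}\mathcal K+O(\zeta^{\delta-2}),\\
\mathcal K&=U_{nn}-U_\rho/\rho+3U_n^2+\gamma_mU_m-\gamma_nU_n .
\end{align}
The subscripts on $U$ and $\gamma$ denote flat directional derivatives. The function $\zeta^2\mathcal K$ is analytic in $(\zeta,\rho/\zeta,\epsilon)$, is even under $(\rho,\epsilon)\to-(\rho,\epsilon)$, and vanishes for $\rho=\epsilon=0$. By \eqref{approach}, up to an error $o(\rho^2/\zeta^4)$ in $\mathcal K$, we may keep only its quadratic part and put $\epsilon=\rho U_0'$. Here the index $0$ denotes the value on the axis. From
\[
U=U_0-\tfrac14\rho^2U_0''+\tfrac1{64}\rho^4U_0''''+\cdots,\qquad \gamma=-\tfrac12\rho^2U_0'^2+\cdots,
\]
we find, to this order,
\begin{align*}
U_{nn}-U_\rho/\rho&=\rho^2\bigl(\tfrac18U_0''''+U_0'U_0'''+\tfrac32U_0'^2U_0''\bigr),&
U_n&=-\rho\bigl(\tfrac12U_0''+U_0'^2\bigr),\\
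\gamma_mU_m&=-\rho^2U_0'^2\bigl(U_0''+U_0'^2\bigr),&
\gamma_n&=-\rho U_0'^2 .
\end{align*}
These terms combine into $\rho^2f_0''''/(16f_0)$. Hence
\begin{equation}
\mathcal K=\frac{\rho^2}{16\zeta^4}\bigl[\delta(\delta-1)(\delta-2)(\delta-3)+o(1)\bigr],
\label{tidal}
\end{equation}
and $|{\rm Riem}(u,\eta,u,\eta)|\asymp(\tau_0-\tau)^{\delta-4}$. In a $C^k$ extension, ${\rm Riem}(u,\eta,u,\eta)$ is a $C^{k-2}$ function on $[0,\tau_0]$. Since $\delta$ is not an integer, Taylor's theorem requires $\delta-4>k-2$. This proves the necessity in (iv).

\subsection{Extension across P$_\pm$}
\label{sec:ext}

With a view to the next section, we consider any solution of \eqref{field} which satisfies, in a cone,
\begin{equation}
\cE=i\chi_*+\zeta^\delta F,\qquad F\in\cA,\qquad \re F(0,0)>0,
\label{hyp}
\end{equation}
where $\chi_*$ is a real constant and $\omega=\gamma=0$ on the axis. We assume that $\delta\ge3$ is an integer, or else that $\omega\equiv0$ and $\delta>4$. Integration of \eqref{field} in $\rho$ gives
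\begin{equation}
\omega\in\kappa\zeta^{1-\delta}\cA,\qquad \gamma\in\kappa\cA .
\label{omgam}
\end{equation}

As in \cite{KH}, we expand the cusp $\rho=O(\zeta^{\delta/2})$ and introduce an advanced time. The new ingredient is to choose this time to be harmonic. Let
\begin{equation}
H=\frac1\pi\int_0^\pi\frac{d\beta}{f_0(\zeta+i\rho\cos\beta)}\ \in\zeta^{-\delta}\cA
\end{equation}
be the solution of $\Delta H=0$ with axis value $1/f_0$. We define coordinates $S,v,\psi$ by
\begin{equation}
S^2=2\int_0^\rho H\rho\,d\rho,\qquad
dv=dt+Hd\zeta-\frac{\partial_\zeta S^2}{2\rho}d\rho,\qquad
d\psi=d\phi-\Omega(\zeta)d\zeta,
\label{coords}
\end{equation}
where $\Omega=(f\omega/\rho^2)|_{\rho=0}\in\zeta^{-1}\cA$. The second form is closed because $\Delta H=0$. By construction $g^{vS}=0$ and $\Box v=N^{-1}\Delta(v-t)=0$. Further, $S^2\in(\rho^2/f_0)(1+\kappa\cA)$. Hence $\kappa$ and $S^2\zeta^{\delta-2}$ differ by an invertible factor, and $\cA$ is also the ring of analytic functions of $\zeta$ and $S^2\zeta^{\delta-2}$.

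The essential point is that
\begin{equation}
g^{vv}=O(\rho^6)\quad\text{at fixed }\zeta>0 .
\label{eikonal}
\end{equation}
On the axis, $g^{vv}=-1/f_0+f_0H^2=0$. Suppose that $g^{vv}=a(\zeta)\rho^{2j}+O(\rho^{2j+2})$ with $j=1$ or $2$. Since $\Box v=0$ and the Ricci tensor vanishes, the Bochner identity reads
\begin{equation}
\tfrac12\Box g^{vv}=\nabla_\mu\nabla_\nu v\,\nabla^\mu\nabla^\nu v .
\label{bochner}
\end{equation}
The vectors $\nabla v$ and $T$ span a time-like plane, because $g(\nabla v,T)=1$. Let $\Sigma$ be the restriction of $\nabla\nabla v$ to the orthogonal complement of this plane. The contraction of $\nabla\nabla v$ with $\nabla v$ is $\frac12dg^{vv}$, and the coefficient of $T\otimes T$ in the inverse metric of the plane is proportional to $g^{vv}$. It follows that ${\rm tr}\,\Sigma=O(\rho^{2j-1})$, and that the right-hand side of \eqref{bochner} is $|\Sigma|^2+O(\rho^{2j-1})$.

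On the axis $\Sigma$ is trace-free and rotation invariant, and so vanishes. Invariance under rotation by $\pi$ excludes linear terms, so that $\Sigma=O(\rho^2)$. The right-hand side of \eqref{bochner} is therefore $O(\rho^{2j-1})$, while the left-hand side begins with $2j^2f_0a\rho^{2j-2}$. Thus $a=0$ for $j=1$ and then for $j=2$, which proves \eqref{eikonal}.

The inverse of \eqref{metric} is $-f^{-1}\partial_t^2+f\rho^{-2}(\partial_\phi+\omega\partial_t)^2+N^{-1}(\partial_\rho^2+\partial_\zeta^2)$. By \eqref{omgam} we have $g^{vv}\in\zeta^{-\delta}\cA$, and by \eqref{eikonal} it is divisible by $\kappa^3$. Likewise $g^{v\psi}=f\omega/\rho^2-H\Omega/N$ lies in $\zeta^{-1}\cA$ and vanishes on the axis. Using also $S_\rho=\rho H/S$ and $S_\zeta\in S\zeta^{-1}\cA$, we obtain all ten components in the coordinates $(v,\zeta,S,\psi)$:
\begin{equation}
\begin{aligned}
g^{vv}&\in S^6\zeta^{2\delta-6}\cA, & g^{v\zeta}&\in1+S^2\zeta^{\delta-2}\cA, & g^{v\psi}&\in S^2\zeta^{\delta-3}\cA,\quad g^{vS}=0,\\
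g^{\zeta\zeta}&\in\zeta^\delta\cA, & g^{\zeta S}&\in S\zeta^{\delta-1}\cA, & g^{\zeta\psi}&\in\zeta^{\delta-1}\cA,\\
g^{SS}&\in1+S^2\zeta^{\delta-2}\cA,\quad & g^{S\psi}&\in S\zeta^{\delta-2}\cA, & g^{\psi\psi}&\in S^{-2}+\zeta^{\delta-2}\cA .
\end{aligned}
\label{inverse}
\end{equation}
Put $X^1+iX^2=Se^{i\psi}$. Then $S\partial_S$ and $\partial_\psi$ are analytic vector fields, and $\partial_S^2+S^{-2}\partial_\psi^2=\partial_1^2+\partial_2^2$ as tensors.

For integer $\delta\ge3$, the tensor \eqref{inverse} is thus analytic wherever $|\zeta|$ and $S^2|\zeta|^{\delta-2}$ are small, for both signs of $\zeta$. This region contains the whole hypersurface $\zeta=0$. On it we have $\nabla\zeta=\partial_v=T$, and the block belonging to $X^1,X^2$ is the unit matrix. So the metric is Lorentzian in a neighbourhood of this hypersurface, and is a vacuum metric by analyticity. The hypersurface is a Killing horizon of $T$ with induced metric
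\begin{equation}
ds_H^2=dS^2+S^2d\psi^2,\qquad 0\le S<\infty .
\label{plane}
\end{equation}
It is degenerate, since $g(T,T)=O(\zeta^\delta)$. Attaching the new chart gives a Hausdorff manifold, because a sequence with $\zeta\to0$ in the cone has no limit in the original spacetime.

For $\omega\equiv0$ and non-integer $\delta>4$ we have $g^{v\psi}=0$, and the lowest non-integer power of $\zeta$ in \eqref{inverse} is $\zeta^{\delta-2}$. We set all non-integer powers equal to zero for $\zeta<0$. The resulting metric is $C^k$ for $k<\delta-2$. It is flat behind the horizon, like the extension of the Curzon solution by Scott and Szekeres \cite{SS}. This completes the proof of (iv). The same differentiability was stated in \cite{KH}, but it is not manifest in the chart used there, where one coefficient contains a power $\delta-4$.

\section{Tomimatsu-Sato spacetime}

From now on $\delta\ge3$ is an integer, and $p+iq=e^{i\alpha}$ with $0<\alpha<\pi/2$. The TS solution is a coincidence limit \cite{TS81} of the multi-Kerr solution of Neugebauer and Kramer \cite{NK}. We write this limit as an interpolation problem. Let $\cR(K)=[(K-w)(K-\bar w)]^{1/2}$, positive for real $K$. Let $P(K)=\xi K^\delta+\cdots$ and $Q(K)=K^{\delta-1}+\cdots$ be the polynomials with
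\begin{equation}
P-e^{i\alpha}\cR Q=O\bigl((K-1)^\delta\bigr),\qquad
P+e^{-i\alpha}\cR Q=O\bigl((K+1)^\delta\bigr).
\label{interp}
\end{equation}
Then the TS potential is $\cE=(\xi-1)/(\xi+1)$, and $\omega=\gamma=0$ on the outer axis. We verify this representation in the Appendix, where we also show that
\begin{equation}
\partial\xi=\frac{P(w)Q(w)}{2(w^2-1)^\delta}.
\label{dxi}
\end{equation}
The TS metric is symmetric under $z\to-z$, so it suffices to study P$_+$.

\subsection{Basic properties}

\subsubsection{Ernst potential at the pole}
\label{sec:pot}

We introduce bipolar coordinates $(r,\theta)$ and a variable $u$ by
\begin{equation}
\frac{w-1}{w+1}=re^{i\theta},\qquad \frac{K-1}{K+1}=ru .
\end{equation}
The pole is at $r=0$, the outer axis at $\theta=0$, and the segment I at $\theta=\pi$. Put
\[
\cR_+(u)=(1-ue^{i\theta})^{1/2}(1-ue^{-i\theta})^{1/2}\quad(|u|\le1),\qquad
\cR_-(u)=-u\cR_+(1/u)\quad(|u|\ge1).
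\]
Near $K=\pm1$ we have $\cR=c_1\cR_\pm/(1-ru)$, with $c_1=2r/|1-re^{i\theta}|$. We write
\begin{equation}
P=\frac{c_1c_2\hat P(u)}{(1-ru)^\delta},\qquad
Q=\frac{c_2\hat Q(u)}{(1-ru)^{\delta-1}},\qquad c_2=\frac{2^{\delta-1}}{\hat Q(1/r)},
\label{hats}
\end{equation}
with polynomials $\hat P,\hat Q$ of degrees at most $\delta$ and $\delta-1$. Then \eqref{interp} takes a form that does not contain $r$:
\begin{equation}
\hat P-e^{i\alpha}\cR_+\hat Q=O(u^\delta)\quad(u\to0),\qquad
\hat P+e^{-i\alpha}\cR_-\hat Q=O(1)\quad(u\to\infty).
\label{hatinterp}
\end{equation}
On the unit circle define $\Phi=e^{i\alpha}\cR_++e^{-i\alpha}\cR_-$, and denote Fourier coefficients by subscripts. The first condition fixes the coefficients of $u^0,\dots,u^{\delta-1}$ in $\hat P$, and the second those of $u^1,\dots,u^\delta$. They are compatible exactly when
\begin{equation}
(\Phi\hat Q)_j=0\qquad(1\le j\le\delta-1).
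\label{orth}
\end{equation}

The phase of $\Phi$ is simple. Let $u=e^{i\beta}$ with $\theta<\beta<\theta+2\pi$, and recall that $\arg(1-e^{is})=(s-\pi)/2$ for $0<s<2\pi$. For $\beta<2\pi-\theta$ we get $\arg\cR_+=(\beta-\pi)/2$, $\cR_-=\cR_+$ and $\Phi=2p\cR_+$. On the remaining arc we get $\arg\cR_+=\beta/2-\pi$, $\cR_-=-\cR_+$ and $\Phi=2iq\cR_+$. Hence on both arcs
\begin{equation}
\Phi=|\Phi|e^{i(\beta-\pi)/2},\qquad \Phi/u=-\bar\Phi,\qquad
\re(e^{-i\theta/2}\Phi)=|\Phi|\sin\frac{\beta-\theta}2>0 .
\label{phase}
\end{equation}

Let $D_n(\theta)$ be the determinant of the $n\times n$ Toeplitz matrix $(\Phi_{j-l})$, whose entries are polynomials in $\cos\theta$. The quadratic form of this matrix is $\frac1{2\pi}\int\Phi\,|\sum a_lu^l|^2d\beta$. By \eqref{phase}, all its eigenvalues $\lambda$ satisfy $\re(e^{-i\theta/2}\lambda)>0$. Therefore $D_n\ne0$ on the closed interval $0\le\theta\le\pi$. The sum of the arguments of the eigenvalues, each taken within $\pi/2$ of $\theta/2$, is a continuous branch of $\arg D_n$. At $\theta=0$ and $\pi$ we have $\Phi=2p(1-u)$ and $\Phi=2iq(1+u)$, and all eigenvalues equal $2p$ and $2iq$, respectively. So $\arg D_n$ runs from $0$ to $n\pi/2$.

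By the second relation in \eqref{phase}, the minor of the system \eqref{orth} obtained by omitting the top coefficient of $\hat Q$ is $(-1)^{\delta-1}\bar D_{\delta-1}$. Hence the solution is unique up to a factor, and we may take $\hat Q=u^{\delta-1}+\cdots$. Its coefficients are analytic in $\cos\theta\in[-1,1]$, and Cramer's rule gives $(\Phi\hat Q)_0=D_\delta/\bar D_{\delta-1}$. By \eqref{hats},
\[
\xi=e^{-i\alpha}-\left.\frac{\hat P+e^{-i\alpha}\cR_-\hat Q}{\cR_-\hat Q}\right|_{u=1/r}.
\]
The numerator is analytic at $u=\infty$, with value $(\Phi\hat Q)_0$, and the denominator is $-u^\delta[1+O(1/u)]$. We conclude that
\begin{equation}
\cE=-i\tan\frac\alpha2+r^\delta\mathcal F(r,\cos\theta),\qquad
\mathcal F_0(\theta):=\mathcal F|_{r=0}=\frac{e^{i\alpha}}{1+p}\,\frac{D_\delta}{\bar D_{\delta-1}},
\label{pole}
\end{equation}
where $\mathcal F$ is analytic near $\{0\}\times[-1,1]$. In particular,
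\begin{equation}
\re\mathcal F_0(0)=\frac{2p^2}{1+p},\qquad
\re\mathcal F_0(\pi)=(-1)^\delta\frac{2q^2}{1+p},
\label{ends}
\end{equation}
and $\arg\mathcal F_0$ runs from $\alpha$ to $\alpha+(\delta-\frac12)\pi$.

We also need the fact that, for $0<\theta<\pi$,
\begin{equation}
\hat P(e^{i\theta})\,\hat Q(e^{i\theta})\ne0 .
\label{nonzero}
\end{equation}
By \eqref{phase}, the function $W=(u-e^{i\theta})\bar\Phi$ has constant phase on the circle. If $\hat Q=(u-e^{i\theta})Q_1$, then \eqref{orth} gives $0=\int\Phi\hat Q\,\overline{uQ_1}\,d\beta=-\int W|Q_1|^2d\beta$, which is impossible. For $\hat P$ we write
\[
\frac{\bar\Phi\hat P}{|\cR_+|^2}=\Bigl(\frac{e^{-i\alpha}\hat P}{\cR_+}-\hat Q\Bigr)+\Bigl(\frac{e^{i\alpha}\hat P}{\cR_-}+\hat Q\Bigr).
\]
The two terms are holomorphic inside and outside the circle, respectively, with integrable singularities on it. By \eqref{hatinterp} they are $O(u^\delta)$ and $O(1/u)$, so the Fourier coefficients of orders $0,\dots,\delta-1$ vanish. If $\hat P=(u-e^{i\theta})P_1$, this gives $\int W|P_1/\cR_+|^2d\beta=0$, again a contradiction.

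\subsubsection{Metric at the pole}

Ergosurfaces $f=0$ run into the pole, and the equations \eqref{field} are singular on them. Regularity of the metric at ordinary points of an ergosurface was proved in \cite{CGMS}. We need a version that is uniform down to $r=0$. Let $\cB$ be the ring of functions of $(r,\theta)$ that are analytic near $\{0\}\times(0,\pi)$, and put
\begin{equation}
A=\partial\cE,\qquad B=\frac{\partial\bar\cE}{f},\qquad C=\frac{2i\rho B-1}{f},\qquad \varpi=\omega+\frac\rho f .
\end{equation}
From \eqref{dxi} and \eqref{hats} we get $\partial\xi=\frac14r^{\delta-1}e^{-i\delta\theta}\hat P(e^{i\theta})\hat Q(e^{i\theta})+O(r^\delta)$. So $r^{1-\delta}A$ is invertible in $\cB$ by \eqref{nonzero}. The Ernst equation and its conjugate can be written as
\[
4A\bar B=\Delta\cE,\qquad \bar AC=4i\rho\,\bar\partial B+2i\rho|B|^2-B .
\]
They show in turn that $B\in r^{-1}\cB$ and $C\in r^{-\delta}\cB$. The other equations in \eqref{field} become
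\begin{equation}
\partial\varpi=\tfrac i2C,\qquad \partial\ln N=\tfrac12(AC-B),
\label{regular}
\end{equation}
in which $f$ no longer appears as a denominator. We integrate them in $\theta$, starting from a small angle where \eqref{omgam} applies. This gives $\varpi\in r^{1-\delta}\cB$ and $\ln(r^\delta N)\in\cB$. Therefore
\begin{equation}
\begin{gathered}
g_{tt}=-f\in r^\delta\cB,\qquad g_{t\phi}=f\varpi-\rho\in r\cB,\qquad
g_{\phi\phi}=\varpi(2\rho-f\varpi)\in r^{2-\delta}\cB,\\
N(d\rho^2+dz^2)=r^{2-\delta}\nu\,(dr^2/r^2+d\theta^2),\qquad \nu\in\cB,\quad \nu>0 .
\end{gathered}
\label{conic}
\end{equation}
Under $r\to\lambda r$, $t\to\lambda^{1-\delta}t$, the metrics $\lambda^{\delta-2}ds^2$ converge with all derivatives to a non-degenerate metric as $\lambda\to0$. Hence all polynomial curvature invariants tend to zero as $r\to0$, uniformly for $\theta$ in compact subsets of $(0,\pi)$.

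\subsubsection{Causality violation}

Write $g_{\phi\phi}=r^{2-\delta}[c(\theta)+O(r)]$. In directions with $c<0$, closed time-like curves reach down to the pole. We show that there are angles $0<\theta_0<\dots<\theta_{\delta-2}<\pi$ with
\begin{equation}
(-1)^jc(\theta_j)>0 .
\label{signs}
\end{equation}

For this purpose we replace each quantity by its leading term at $r=0$, and drop the constant in $\cE$. The leading terms are homogeneous functions of $Z=w-1$ and satisfy the same equations. Since $e^{2\gamma}=Nf$ has degree zero and $\partial\gamma=i\rho AB/(2f)$, the product $ZAB$ is real. Thus $\bar Z\bar B=\lambda A$ with a real function $\lambda$. Euler's relations for $\cE$ and $\varpi$ then read
\begin{equation}
\delta\,\cE=A\,(Z+\lambda f),\qquad (1-\delta)\varpi=\re(iZC).
\label{euler}
\end{equation}
As ${\rm Im}(Z+\lambda f)=\rho>0$, a continuous branch of $\arg A$ lies between $\arg\mathcal F_0-\pi$ and $\arg\mathcal F_0$. It is less than $\pi/2$ near $\theta=0$, and greater than $(\delta-\frac32)\pi$ near $\theta=\pi$. For $0\le j\le\delta-2$, let $\theta_j$ be the first angle at which it equals $(j+\frac12)\pi$.

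At $\theta_j$ we have $A=(-1)^ji|A|$ and $\re(ZB)=0$. The real parts of \eqref{euler} give $\delta f=-(-1)^j\rho|A|$ and $(1-\delta)\varpi=\rho/f$. Inserting these in \eqref{conic}, we obtain
\[
g_{\phi\phi}=(-1)^j\,\frac{\delta(2\delta-1)}{(\delta-1)^2}\,\frac{\rho}{|A|},
\]
which proves \eqref{signs}.

\subsection{Extension across P$_\pm$}

In the cones around the outer axis (upper sign) and around I (lower sign),
\[
r=\frac{\zeta\sqrt{1+\kappa}}{\sqrt{(2\pm\zeta)^2+\kappa\zeta^2}},\qquad
\cos\theta=\frac{\pm2+(1+\kappa)\zeta}{\sqrt{1+\kappa}\sqrt{(2\pm\zeta)^2+\kappa\zeta^2}} .
\]
By \eqref{pole} and \eqref{ends}, the hypothesis \eqref{hyp} holds around the outer axis for every $\delta$. Section \ref{sec:ext} then gives an analytic extension through a degenerate Killing horizon with the planar sections \eqref{plane}.

For even $\delta$, \eqref{ends} shows that \eqref{hyp} holds around I as well. By \eqref{field}, $\omega$ and $\gamma$ take constant values $\omega_{\rm I}$ and $\gamma_{\rm I}$ on this part of the axis, and $\gamma_{\rm I}$ is real because $N$ and $f$ are positive. Put
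\[
\ell=e^{-\gamma_{\rm I}},\qquad t'=\ell(t-\omega_{\rm I}\phi),\qquad \phi'=\ell\phi .
\]
Then $\ell^2ds^2$ has the form \eqref{metric} in $(t',\phi')$, with $\omega-\omega_{\rm I}$ and $\gamma-\gamma_{\rm I}$ in place of $\omega$ and $\gamma$. We apply the construction of section \ref{sec:ext} to it, remove the axis $S=0$, and let $\psi$ range over all real numbers. The period of $\phi$ is restored by the identification
\begin{equation}
(v,\psi)\sim(v-2\pi\ell\omega_{\rm I},\ \psi+2\pi\ell).
\end{equation}
This is an isometry of the extended metric and acts freely and properly. We obtain a second degenerate Killing horizon at the same pole, whose generators form an infinite flat cone of total angle $2\pi\ell$. Its apex lies on I, which has the helical structure known from $\delta=2$ \cite{GRC,KH}. The charts are attached along disjoint regions, so all of them can be attached at once. This proves (i).

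\subsection{Singularity at P$_\pm$ for $\delta\ge5$}

Consider a time-like geodesic with energy $E$ near $1$ and angular momentum $L$ near $0$, and put $s=-\ln r$. By \eqref{conic}, its momenta satisfy
\begin{equation}
p_s^2+p_\theta^2=r^{2-\delta}\nu\Bigl(\frac{E^2g_{\phi\phi}+2ELg_{t\phi}+L^2g_{tt}}{\rho^2}-1\Bigr)=:r^{2-2\delta}G .
\end{equation}
Here $G=E^2G_0(\theta)+O(r)$ belongs to $\cB$, and $G_0$ has the sign of $c$. For $\delta\ge5$, \eqref{signs} gives
\[
G_0(\theta_1)<0,\qquad G_0(\theta_2)>0,\qquad G_0(\theta_3)<0 .
\]
Put $\mu=r^{\delta-1}p_s=-\nu\dot r$, so that $\mu^2\le G$. As long as $\mu>0$ and $\theta_1\le\theta\le\theta_3$, Hamilton's equations give $dp_s^2/ds=\partial_s(r^{2-2\delta}G)$, that is,
\begin{equation}
\frac{d\mu^2}{ds}=\partial_sG+2(\delta-1)(G-\mu^2)\ \ge\ -{\rm const}\cdot e^{-s}.
\label{mono}
\end{equation}

We start the geodesic at a small radius $r_0$, with $\theta$ near $\theta_2$, $\mu>0$ and $\mu^2>\frac12E^2G_0(\theta_2)$. These are open conditions, and they are met for $p_\theta=0$. By \eqref{mono}, $\mu^2$ decreases by at most $O(r_0)$, so that
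\[
G\ge\mu^2>\tfrac14E^2G_0(\theta_2).
\]
Since $G<0$ at $\theta_1$ and $\theta_3$ for $r\le r_0$, the geodesic never leaves the sector between them. As $-\dot r=\mu/\nu$ is bounded below, it reaches $r=0$ in finite proper time.

The lower bound on $G$ also gives $g(\eta,\eta)\ge{\rm const}\cdot r^{2-\delta}\to\infty$. Since $\eta$ is a Jacobi field, the tidal tensor is unbounded in a p.p. frame. The curvature invariants tend to zero by the remark following \eqref{conic}. This proves (iii). In particular, no $C^2$ extension can continue these geodesics.

\subsection{Number of the horizons}

Finally, let $\delta\ge3$ be arbitrary. Consider a geodesic that tends to P$_+$ at a finite affine parameter, with bounded curvature in a p.p. frame. All scalar polynomials in the Killing vectors and their first derivatives are bounded along it. One of them is
\begin{equation}
|\nabla g_{\phi\phi}|^2=r^{2-\delta}\nu^{-1}\bigl[c'^2+(\delta-2)^2c^2+O(r)\bigr].
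\label{gradR}
\end{equation}
The vacuum equations contain the relation $g_{t\phi}\,\partial_a(\rho^{-1}\partial_ag_{\phi\phi})=g_{\phi\phi}\,\partial_a(\rho^{-1}\partial_ag_{t\phi})$, summed over $a=\rho,z$. Its leading term is a linear second-order equation for $c(\theta)$. This equation is regular at a zero of $c$, because $g_{t\phi}=\pm\rho$ there to leading order. Since $c\not\equiv0$, the functions $c$ and $c'$ have no common zero in $(0,\pi)$. By \eqref{gradR}, $\theta$ cannot accumulate in $(0,\pi)$, and so it tends to $0$ or to $\pi$.

Put $X=\eta$ in the first case and $X=\eta+\omega_{\rm I}T$ in the second. The estimates \eqref{omgam} hold for $\omega$ and $\re\gamma$ minus their axis values, whatever the sign of $f$. They give
\begin{equation}
g(X,X)\in(\rho^2/f)(1+\kappa\cA),\qquad g(T,X)\in\kappa\zeta\cA .
\label{norms}
\end{equation}
Boundedness of $g(X,X)$ means that $\rho=O(\zeta^{\delta/2})$. If $\theta\to0$, or if $\theta\to\pi$ and $\delta$ is even, the geodesic thus tends to $\zeta=0$ with bounded $S$ in one of our charts.

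It remains to exclude $\theta\to\pi$ for odd $\delta$. In this case $f<0$ by \eqref{ends}, and $Nf$ tends to a negative constant. For a Killing vector $Y$ with Ernst potential $\cE_Y$, the ratio $J_Y=\nabla\cE_Y\cdot\nabla\cE_Y/g(Y,Y)$ is the complex quadratic invariant of $\nabla Y$. It is negative when $\nabla Y$ generates a pure boost, and zero when $\nabla Y$ is nilpotent. We have $J_T=O(\zeta^{2\delta-2})\to0$. The gradient of the twist potential of $X$ has length $|g(X,X)\nabla g(T,X)-g(T,X)\nabla g(X,X)|/\rho$. By \eqref{norms}, this is smaller than $|\nabla g(X,X)|$ by a factor $O(\sqrt\kappa)$, and $J_X=4[1+O(\sqrt\kappa)]/(Nf)$. In the limit, therefore, $\nabla X$ is a non-zero pure boost and $\nabla T$ is nilpotent.

The limits of the vectors satisfy $g(T,T)=g(T,X)=0$ and $g(X,X)\le0$, so they are linearly dependent. Commuting Killing vectors obey
\[
[\nabla T,\nabla X]=\pm{\rm Riem}(T,X),\qquad \nabla_TX=\nabla_XT .
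\]
By the first identity, the limits of $\nabla T$ and $\nabla X$ commute. The only nilpotent Lorentz generator that commutes with a boost is zero, so $\nabla T\to0$. By the second identity, the limit of $T$ lies in the kernel of the boost, which is a space-like plane. Since it has zero norm, it vanishes. But $T$ and $\nabla T$ cannot both tend to zero. This proves (ii).

\section{Summary and Discussions}

We have shown that the poles of all rotating TS spacetimes with $\delta\ge3$ contain analytic degenerate horizons. Their structure differs from that for $\delta=2$. In that case the distance \eqref{conic} between two directions at the pole stays finite as $r\to0$, and all directions together form one sphere \cite{KH}. For $\delta\ge3$ this distance diverges, and a horizon survives only around those parts of the axis on which $T$ is time-like. This gives two degenerate horizons for odd $\delta$ and four for even $\delta$, all of infinite area.

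Between the two parts of the axis, the rotational Killing vector changes its causal character at least $\delta-2$ times. For $\delta\ge5$, two causality violating sectors enclose a sector which guides geodesics into a p.p. curvature singularity. The poles of these solutions are therefore not quasi-regular.

For the ZVW spacetime, the factor $(\delta-2)(\delta-3)$ in \eqref{tidal} explains why only $\delta=2,3$ and $\delta\ge4$ appear in \cite{KH}. For the other values between $2$ and $4$, tidal forces diverge on the would-be horizon. A similar effect is known for extremal black holes in anti-de Sitter space \cite{HKS}.

We have not studied extensions of class $C^0$ or $C^1$, nor the maximal extensions behind the horizons. We also leave open whether p.p. singularities occur at the TS poles for $\delta=3$ and $4$.

\appendix
\section{The interpolation problem and the Ernst equation}

The argument of section \ref{sec:pot}, which does not use the field equations, shows that the pairs of polynomials of degrees at most $\delta$ and $\delta-1$ satisfying \eqref{interp} form a one-dimensional space. It also shows that $P(w)\ne0$ for $\rho>0$. We work where $Q$ can be normalised, which includes a punctured neighbourhood of the pole. The identities below extend by analyticity.

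Let $\Pi=(K^2-1)^\delta$, and let $\bar P,\bar Q$ be the polynomials with conjugate coefficients. The conditions \eqref{interp} say that $P\equiv\varepsilon\cR Q$ modulo $\Pi$, where $\varepsilon$ is a constant of modulus one near each of $K=\pm1$. This congruence may be conjugated, and may be differentiated with respect to $w$ and $\bar w$. Eliminating $\varepsilon$, we find that the left-hand sides of
\begin{align}
(K-w)(Q\,\partial P-P\,\partial Q)+\tfrac12PQ&=\partial\xi\;\Pi,\label{A1}\\
P\bar P-\cR^2Q\bar Q&=(|\xi|^2-1)\,\Pi\label{A2}
\end{align}
are divisible by $\Pi$. They have degree at most $2\delta$, and comparison of the leading coefficients gives the right-hand sides. At $K=w$, \eqref{A1} is \eqref{dxi}.

Next put $b=Q(\bar w)/[2\bar P(\bar w)]$. The same congruences show that the polynomials
\[
\bar\partial P+b(K-w)\bar Q,\qquad \bar\partial Q+\frac{b\bar P-Q/2}{K-\bar w}
\]
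again satisfy \eqref{interp}. The leading coefficient of the second is $b\bar\xi$, so the pair equals $b\bar\xi\,(P,Q)$. The leading coefficient of the first then gives $\bar\partial\xi=b(|\xi|^2-1)$. At $K=w$ we obtain
\[
\bar\partial(PQ)=2b\bar\xi\,PQ+\frac{PQ/2-bP\bar P}{2i\rho}.
\]
Dividing by $2\Pi(w)$ and using \eqref{A1} and \eqref{A2}, we arrive at
\begin{equation}
\bar\partial\partial\xi=\frac{2\bar\xi\,\partial\xi\,\bar\partial\xi}{|\xi|^2-1}+\frac{\partial\xi-\bar\partial\xi}{4i\rho},
\end{equation}
which is the Ernst equation for $\cE=(\xi-1)/(\xi+1)$.

On the axis $z>1$ we have $\cR=z-K$ near $K=\pm1$. With $h=[(z-1)/(z+1)]^\delta$, the solution of \eqref{interp} is, up to a common factor,
\[
P=e^{i\alpha}h(K+1)^\delta+e^{-i\alpha}(K-1)^\delta,\qquad (z-K)Q=h(K+1)^\delta-(K-1)^\delta .
\]
Hence
\begin{equation}
\xi|_{\rho=0}=p\,\frac{(z+1)^\delta+(z-1)^\delta}{(z+1)^\delta-(z-1)^\delta}-iq .
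\end{equation}
This is the axis potential of the TS family \cite{TS,YHC}. A solution that is analytic near the axis is determined by its axis values, because \eqref{field} fixes its expansion in $\rho^2$ recursively. So \eqref{interp} defines the TS solution.

\end{document}
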